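\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ccdot}{\,\cdot\,}

\title[Uniqueness up to gauge for semilinear equations]{A short proof of uniqueness up to gauge for semilinear elliptic inverse source problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liimatainen and Lin proved that the Dirichlet-to-Neumann map of
\[
\Delta u+a(x,u)=F(x)
\]
in dimension $n\geq 2$ determines all derivatives $\p_u^k a$, $k\geq 1$, along a solution, and hence determines a polynomial nonlinearity and the source up to a gauge. We give a short proof. Green's formula gives the case $k=1$ for all nearby boundary values at once, and the chain rule leads from $k$ to $k+1$. No higher order linearized equation, Runge approximation or unique continuation theorem is used. The only input from linear inverse problems is the classical completeness of products of two solutions, which we also prove.

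\medskip
\noindent{\bf Keywords.} Inverse source problems, semilinear elliptic equations, gauge invariance, first order linearization.

\noindent{\bf Mathematics Subject Classification}: 35R30, 35J25, 35J61
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $n\geq 2$, $0<\alpha<1$ and a smoothly bounded domain $\Omega\Subset\R^n$. This paper concerns the Dirichlet problem
\begin{equation}\label{main}
\begin{cases}
\Delta u+a(x,u)=F&\text{in }\Omega,\\
u=f&\text{on }\p\Omega,
\end{cases}
\end{equation}
for real-valued functions. The source $F$ lies in $C^\alpha(\Ob)$. The nonlinearity $a(x,z)$ is H\"older continuous in $x$ and smooth in $z$, by which we mean that $z\mapsto a(\ccdot,z)$ is a $C^\infty$ map $\R\to C^\alpha(\Ob)$.

We call \eqref{main} \emph{well-posed} on an open set $\cN\subset C^{2,\alpha}(\p\Omega)$ if it has a family of solutions $u_f\in C^{2,\alpha}(\Ob)$, continuous in $f\in\cN$, such that
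\begin{equation}\label{eig}
0\text{ is not a Dirichlet eigenvalue of }\Delta+\p_za(x,u_f)\text{ in }\Omega.
\end{equation}
Any single solution satisfying \eqref{eig} belongs to such a family, which is locally unique (Proposition \ref{wp}). With $\nu$ the outer unit normal, the \emph{Dirichlet-to-Neumann map} (DN map) of the family is
\[
\Lambda_{a,F}:\cN\to C^{1,\alpha}(\p\Omega),\qquad f\mapsto\p_\nu u_f|_{\p\Omega}.
\]
This is the setting of Liimatainen and Lin \cite{LL22}. They construct the DN map near a solution satisfying \eqref{eig}, using that $u\mapsto a(\ccdot,u)$ is smooth between H\"older spaces; restricted to constants $u$, this gives our assumption on $a$. We do not need their normalization $a(x,0)=0$.

\begin{itemize}
\item \textbf{Inverse source problem:} How much of the pair $(a,F)$ is encoded in $\Lambda_{a,F}$?
\end{itemize}

The pair itself cannot be recovered in general, for the following known reason.

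\begin{rmk}\label{gaugermk}
Let $\psi\in C^{2,\alpha}(\Ob)$ satisfy $\psi=\p_\nu\psi=0$ on $\p\Omega$. We call such a $\psi$ a \emph{gauge function}. Suppose that
\begin{equation}\label{gauge}
a_1(x,z)-F_1(x)=a_2(x,z+\psi(x))+\Delta\psi(x)-F_2(x),\qquad (x,z)\in\Omega\times\R.
\end{equation}
Then $u$ solves the equation for $(a_1,F_1)$ exactly when $u+\psi$ solves the equation for $(a_2,F_2)$. This correspondence preserves the Cauchy data and the operator in \eqref{eig}. Corresponding families of solutions therefore have the same DN map.
\end{rmk}

\noindent$\bullet$ \textbf{Earlier works.}
The reduction of a semilinear inverse problem to a linear one by differentiating the DN map goes back to Isakov \cite{Isa93}. For elliptic equations with $\p_za\leq0$ it was carried out by Isakov and Sylvester \cite{IS94} and by Sun \cite{Sun10}, who identified the gauge \eqref{gauge}. When $u\equiv0$ is a solution, the Taylor coefficients of $a$ at $z=0$ were recovered by higher order linearization in \cite{FO20,LLLS21}. Liimatainen and Lin \cite{LL22} extended this method to an unknown background solution. Their proof differentiates the equation and the DN map $k$ times, matches all lower order derivatives of the two solution maps, and arrives at an integral identity with $k+1$ linear solutions. A parabolic counterpart is given in \cite{KLL24}.

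The closest work, and the simplest proof known to us, is due to Johansson, Nurminen and Salo \cite{JNS23,JNS26}. They linearize once at every nearby solution, show that the difference of the two nonlinear solutions is independent of the boundary value, and then prove that the values of the solutions at each point fill an interval. The last step uses Runge approximation, and thus unique continuation, even when the problem is well-posed. Their conclusion is stronger than that of \cite{LL22}: they obtain \eqref{gauge} near the graph of a solution, without assuming \eqref{eig}. We do not reprove this extension.

\smallskip

The results below are those of \cite{LL22}; our contribution is the proof. In each of them we assume that \eqref{main} is well-posed on a nonempty open set $\cN$ for two pairs $(a_j,F_j)$, $j=1,2$, with solutions $u_{j,f}$, and that
\begin{equation}\label{same}
\Lambda_{a_1,F_1}(f)=\Lambda_{a_2,F_2}(f)\quad\text{for all }f\in\cN.
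\end{equation}
We begin with polynomial nonlinearities. The quadratic and cubic theorems of \cite{LL22} are the cases $N=2,3$.

\begin{thm}[{\cite[Theorem 1.3]{LL22}}]\label{poly}
Let $a_j(x,z)=\sum_{k=1}^Na_j^{(k)}(x)z^k$ with $a_j^{(k)}\in C^\alpha(\Ob)$. If \eqref{same} holds, then there is a gauge function $\psi$ such that, in $\Omega$,
\begin{equation}\label{polygauge}
\begin{aligned}
a_1^{(k)}&=\sum_{m=k}^N\binom mk a_2^{(m)}\psi^{m-k},\qquad 1\leq k\leq N,\\
F_1&=F_2-\Delta\psi-\sum_{m=1}^Na_2^{(m)}\psi^m.
\end{aligned}
\end{equation}
Conversely, if \eqref{polygauge} holds for a gauge function $\psi$, then the DN maps of corresponding families agree wherever one of them is defined.
\end{thm}

\begin{cor}[Gauge breaking]\label{breaking}
In Theorem \ref{poly}, suppose also that $N\geq2$, that $a_1^{(N-1)}=a_2^{(N-1)}$, and that $a_2^{(N)}$ has no zeros in $\Omega$. Then $a_1=a_2$ and $F_1=F_2$.
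\end{cor}

Both statements follow from the main theorem, in which the nonlinearity is arbitrary.

\begin{thm}[{\cite[Theorem 1.4]{LL22}}]\label{general}
If \eqref{same} holds, then for every $f\in\cN$ and every $k\geq1$,
\begin{equation}\label{taylor}
\p_z^ka_1(x,u_{1,f}(x))=\p_z^ka_2(x,u_{2,f}(x)),\qquad x\in\Omega.
\end{equation}
\end{thm}

Our observation is that \eqref{taylor} should be proved for all $f\in\cN$ simultaneously, because it can then be differentiated in $f$. The derivative of the $k$th identity is the next identity multiplied by an arbitrary solution of the linearized equation. This factor is removed by the same completeness result that gives the case $k=1$. Thus the equation and the DN map are differentiated only once, and we never need to know which values the solutions take. The case $k=1$ is the standard argument of \cite{IS94,Sun10,JNS23}. Removing a linear solution by means of completeness also occurs in the quadratic case of \cite{LL22}.

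The same theorem covers the non-polynomial models of \cite{LL22}.

\begin{cor}\label{cases}
Let $q_1,q_2\in C^\alpha(\Ob)$ and assume \eqref{same}.
\begin{enumerate}
\item If $a_j=q_je^z$, then $q_1=q_2e^\psi$ and $F_1=F_2-\Delta\psi$ for a gauge function $\psi$.
\item If $a_j=q_jze^z$ for $j=1,2$, or $a_j=q_j\sin z$ for $j=1,2$, and if $q_2$ has no zeros in $\Omega$, then $q_1=q_2$ and $F_1=F_2$.
\end{enumerate}
\end{cor}

Both models in (2) require some nonvanishing condition, as Remark \ref{gaugermk} with $q_1=q_2=0$ shows.

Section \ref{sec2} contains the two standard facts that we use. Theorems \ref{general} and \ref{poly} and Corollary \ref{breaking} are proved in Section \ref{sec3}, and Corollary \ref{cases} in Section \ref{sec4}. The completeness result, which \cite{LL22,JNS23,JNS26} quote from the literature, is proved in Appendix \ref{app}. The paper therefore depends only on textbook analysis.

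\section{Preliminaries}\label{sec2}

We need only one derivative of the solution map.

\begin{prop}[Well-posedness]\label{wp}
Let $u_{f_0}\in C^{2,\alpha}(\Ob)$ solve \eqref{main} with boundary value $f_0$ and satisfy \eqref{eig}. For $f$ near $f_0$ in $C^{2,\alpha}(\p\Omega)$, there is a unique solution $u_f$ near $u_{f_0}$ in $C^{2,\alpha}(\Ob)$, and it satisfies \eqref{eig}. The map $f\mapsto u_f$ is $C^1$, and for $h\in C^{2,\alpha}(\p\Omega)$ the function $v=\frac{d}{dt}\big|_{t=0}u_{f+th}$ is the unique solution of
\[
\begin{cases}
(\Delta+\p_za(x,u_f))v=0&\text{in }\Omega,\\
v=h&\text{on }\p\Omega.
\end{cases}
\]
\end{prop}

\begin{proof}
Define
\[
\Psi:C^{2,\alpha}(\Ob)\to C^\alpha(\Ob)\times C^{2,\alpha}(\p\Omega),\qquad
\Psi(u)=(\Delta u+a(x,u),\,u|_{\p\Omega}).
\]
For bounded $z$, each $\p_z^ka$ is uniformly $C^\alpha$ in $x$ and uniformly Lipschitz in $z$. Hence $\p_z^ka(\ccdot,u)$ is bounded in $C^\alpha(\Ob)$ when $u$ is. For $u,v$ in a bounded set, Taylor's formula with integral remainder gives
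\begin{align*}
\norm{a(\ccdot,u+v)-a(\ccdot,u)-\p_za(\ccdot,u)v}_{C^\alpha}&\leq C\norm{v}_{C^\alpha}^2,\\
\norm{\p_za(\ccdot,u+v)-\p_za(\ccdot,u)}_{C^\alpha}&\leq C\norm{v}_{C^\alpha}.
\end{align*}
So $\Psi$ is $C^1$, with $D\Psi(u)v=(\Delta v+\p_za(x,u)v,\,v|_{\p\Omega})$. By the Fredholm alternative \cite[Theorem 6.15]{GT01}, this operator is invertible exactly when $u$ satisfies \eqref{eig}. The inverse function theorem at $u_{f_0}$ now gives all the claims, with $u_f=\Psi^{-1}(F,f)$.
\end{proof}

By local uniqueness, the proposition applies at every point of a set $\cN$ on which \eqref{main} is well-posed.

\begin{prop}[Completeness of products]\label{complete}
Let $q_1,q_2\in C^\alpha(\Ob)$ and $c\in C(\Ob)$. Suppose that
\[
\int_\Omega c\,v_1v_2\,dx=0
\]
whenever $v_j\in C^{2,\alpha}(\Ob)$ and $(\Delta+q_j)v_j=0$ in $\Omega$, $j=1,2$. Then $c=0$.
\end{prop}

This is due to Sylvester and Uhlmann \cite{SU87} for $n\geq3$. For $n=2$ it goes back to Bukhgeim \cite{Buk08}; see \cite{IY12,BIY15} for rough potentials. A proof is given in Appendix \ref{app}. Some such input is unavoidable, since Theorem \ref{general} with $a_j=q_jz$ and $F_j=0$ is the uniqueness theorem for the linear Calder\'on problem.

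\section{Uniqueness up to gauge}\label{sec3}

\subsection{General nonlinearity}

\begin{proof}[Proof of Theorem \ref{general}]
For $f\in\cN$ and $k\geq1$, put
\[
c_k(f)=\p_z^ka_1(\ccdot,u_{1,f})-\p_z^ka_2(\ccdot,u_{2,f})\in C(\Ob).
\]
We show by induction on $k$ that $c_k(f)=0$ \emph{for all} $f\in\cN$.

Given $f\in\cN$, write $q_j=\p_za_j(\ccdot,u_{j,f})$, and let $v,w\in C^{2,\alpha}(\Ob)$ be any solutions of $(\Delta+q_1)v=0$ and $(\Delta+q_2)w=0$. By Proposition \ref{complete}, at each stage it suffices to check that
\begin{equation}\label{orth}
\int_\Omega c_k(f)\,vw\,dx=0.
\end{equation}
Let $h=v|_{\p\Omega}$. By Proposition \ref{wp},
\[
\frac{d}{dt}\Big|_{t=0}u_{1,f+th}=v,\qquad \frac{d}{dt}\Big|_{t=0}u_{2,f+th}=\tilde v,
\]
where $\tilde v$ is the unique solution of $(\Delta+q_2)\tilde v=0$ with boundary value $h$.

\smallskip
\noindent\emph{Step 1. The case $k=1$.}
Differentiating \eqref{same} in the direction $h$ shows that $\tilde v-v$ has zero Cauchy data. Moreover,
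\[
(\Delta+q_2)(\tilde v-v)=(q_1-q_2)v=c_1(f)\,v.
\]
Multiplying by $w$ and applying Green's formula gives \eqref{orth} for $k=1$.

\smallskip
\noindent\emph{Step 2. From $k$ to $k+1$.}
By Step 1 we have $q_1=q_2$, so $\tilde v=v$. By the induction hypothesis, $c_k(f+th)=0$ for all small $t$. The chain rule, applied at each fixed $x$, gives
\[
0=\frac{d}{dt}\Big|_{t=0}c_k(f+th)=c_{k+1}(f)\,v.
\]
Hence \eqref{orth} holds for $k+1$.
\end{proof}

\subsection{Polynomial nonlinearity}

As in \cite{KLL24}, equality of the Taylor coefficients yields the gauge relation for all nonlinearities that are analytic in $z$.

\begin{prop}\label{analytic}
Assume \eqref{same}, and let $a_j(x,\ccdot)$ be real analytic on $\R$ for all $x\in\Omega$, $j=1,2$. Then \eqref{gauge} holds for some gauge function $\psi$.
\end{prop}

\begin{proof}
Fix $f\in\cN$ and put $\psi=u_{2,f}-u_{1,f}$. This is a gauge function by \eqref{same}. Fix $x\in\Omega$. At $z=u_{1,f}(x)$, both sides of \eqref{gauge} equal $-\Delta u_{1,f}(x)$ by \eqref{main}, and their $z$-derivatives of all positive orders agree by Theorem \ref{general}. Both sides are analytic in $z$, so they agree on $\R$.
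\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
Comparing the coefficients of $z^N,\ldots,z,1$ shows that \eqref{gauge} is equivalent to \eqref{polygauge}. Apply Proposition \ref{analytic}, and Remark \ref{gaugermk} for the converse.
\end{proof}

\begin{proof}[Proof of Corollary \ref{breaking}]
For $k=N-1$, \eqref{polygauge} reduces to $Na_2^{(N)}\psi=0$. Hence $\psi=0$, and \eqref{polygauge} gives the claim.
\end{proof}

\section{Case studies}\label{sec4}

\begin{proof}[Proof of Corollary \ref{cases}]
Proposition \ref{analytic} gives \eqref{gauge} in each case. For fixed $x$, we compare the coefficients of the linearly independent functions $1$, $e^z$, $ze^z$, $\sin z$ and $\cos z$.

If $a_j=q_je^z$, the coefficients of $e^z$ and $1$ give (1). If $a_j=q_jze^z$, the coefficient of $e^z$ gives $q_2\psi e^\psi=0$, so $\psi=0$. If $a_j=q_j\sin z$, the coefficient of $\cos z$ gives $q_2\sin\psi=0$. Then $\psi$ is continuous, takes values in $\pi\mathbb Z$ and vanishes on $\p\Omega$, so again $\psi=0$. With $\psi=0$, the relation \eqref{gauge} gives (2).
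\end{proof}

\appendix

\section{Proof of Proposition \ref{complete}}\label{app}

Extend $q_1,q_2$ to bounded $C^\alpha$ functions on $\R^n$, and extend $c$ by zero. By bilinearity, the hypothesis holds for complex-valued solutions too. By interior elliptic regularity, it holds for all $L^2$ distributional solutions defined in a neighborhood of $\Ob$.

\subsection{The case $n\geq3$}
We use the solutions of \cite{SU87}, constructed as in H\"ahner \cite{Hah96}. After a dilation, $\Ob\subset B(0,\pi)$. Given $\xi\in\R^n$, choose orthonormal coordinates in which $\xi$ is orthogonal to the basis vectors $\mathbf e_1,\mathbf e_2$, and let $Q=(-\pi,\pi)^n$. For large $s$, put
\[
\zeta_j=\tfrac i2\xi+(-1)^j\Big(s\,\mathbf e_1+i\sqrt{s^2-|\xi|^2/4}\;\mathbf e_2\Big),\qquad j=1,2.
\]
Then $\zeta_j\cdot\zeta_j=0$ and $\zeta_1+\zeta_2=i\xi$.

The functions $e^{i\ell\cdot x}$, $\ell\in\mathbb Z^n+\frac12\mathbf e_1$, form an orthogonal basis of $L^2(Q)$. The operator $\Delta+2\zeta_j\cdot\nabla$ multiplies them by $-|\ell|^2+2i\zeta_j\cdot\ell$, whose imaginary part has modulus $2s|\ell_1|\geq s$. It therefore has a right inverse $G_j$ on $L^2(Q)$ of norm at most $1/s$. A Neumann series solves $r_j=-G_j(q_j(1+r_j))$ with $\norm{r_j}_{L^2(Q)}=O(1/s)$. The functions $v_j=e^{\zeta_j\cdot x}(1+r_j)$ satisfy $(\Delta+q_j)v_j=0$ in $Q$, so
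\[
0=\int c\,e^{i\xi\cdot x}(1+r_1)(1+r_2)\,dx\longrightarrow\int c\,e^{i\xi\cdot x}\,dx\qquad\text{as }s\to\infty.
\]
Since $\xi$ was arbitrary, $c=0$.

\subsection{The case $n=2$}
We use Bukhgeim's solutions \cite{Buk08}. As in \cite{IY12,BIY15}, we treat the main term in $L^2$ and transpose a Cauchy transform in the remainder. A compactness argument replaces the decay estimates for conjugated Cauchy transforms used there.

Identify $\R^2$ with $\mathbb C$ and write $\p=\frac12(\p_1-i\p_2)$, so that $\Delta=4\p\bar\p$. Take an open disc $D\supset\Ob$ and $\chi\in C_c^\infty(D)$ with $\chi=1$ near $\Ob$. The Cauchy transforms
\[
Tg(x)=\frac1\pi\int_D\frac{g(x')}{x-x'}\,dx',\qquad
\bar Tg(x)=\frac1\pi\int_D\frac{g(x')}{\bar x-\bar x'}\,dx',
\]
where $dx'$ is area measure, satisfy $\bar\p Tg=\p\bar Tg=g$ in $D$. They are first derivatives of the Newtonian potential, so they are bounded $L^4(D)\to W^{1,4}(D)$ by the Calder\'on--Zygmund inequality \cite[Theorem 9.9]{GT01}. Hence they are compact $L^4(D)\to C(\overline D)$.

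Let $\tau\to\infty$ through the positive integers. For compactly supported $g\in L^2(\R^2)$, put
\[
K_\tau g(y)=\frac{2\tau}{\pi}\int e^{2i\tau\operatorname{Re}((x-y)^2)}g(x)\,dx.
\]
By the Fresnel integral, $K_\tau$ is the Fourier multiplier with symbol $e^{-i(\xi_1^2-\xi_2^2)/(8\tau)}$. Hence $K_\tau\chi$ is uniformly bounded, and $K_\tau c\to c$ in $L^2$. It thus suffices to show that $K_\tau c(y)\to0$ for each $y\in\Omega$. Fix $y\in\Omega$ and write
\[
\Phi(x)=(x-y)^2,\qquad E_\tau=e^{i\tau(\Phi+\bar\Phi)},\qquad\text{so that } |E_\tau|=1.
\]

\smallskip
\noindent\emph{Step 1. Oscillation.}
For $\phi\in W^{1,4}(D)$ with compact support in $D$, we claim that
\begin{equation}\label{osc}
\Big|\int E_{\pm\tau}\,\phi\,dx\Big|\leq\frac C\tau\norm{\phi}_{W^{1,4}}.
\end{equation}
This holds for $\phi=\chi$, because $K_\tau\chi$ is bounded. After subtracting $\phi(y)\chi$, we may therefore assume $\phi(y)=0$. Morrey's inequality then gives $|\phi(x)|\leq C|x-y|^{1/2}\norm{\phi}_{W^{1,4}}$. Since $|x-y|^{-3/2}\in L^1(D)$ and $|x-y|^{-1}\in L^{4/3}(D)$, the function $\phi/(x-y)$ belongs to $W^{1,1}(D)$ with norm at most $C\norm{\phi}_{W^{1,4}}$. Now use $\p E_{\pm\tau}=\pm2i\tau(x-y)E_{\pm\tau}$ and integrate by parts. This proves \eqref{osc}.

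By density, $\int E_{\pm\tau}g\,dx\to0$ for every $g\in L^1(D)$. So if $(g_\tau)$ is relatively compact in $L^4(D)$, then $E_{\pm\tau}g_\tau\to0$ weakly in $L^4(D)$. Since $T$ and $\bar T$ are compact, for every such sequence
\begin{equation}\label{unif}
T(E_{\pm\tau}g_\tau)\to0\quad\text{and}\quad\bar T(E_{\pm\tau}g_\tau)\to0\quad\text{uniformly on }D.
\end{equation}

\smallskip
\noindent\emph{Step 2. Solutions.}
Define operators on $L^\infty(D)$ by
\[
S_{1,\tau}g=-\tfrac14T\big(E_{-\tau}\chi\,\bar T(E_\tau g)\big),\qquad
S_{2,\tau}g=-\tfrac14\bar T\big(E_{-\tau}\chi\,T(E_\tau g)\big).
\]
If $(g_\tau)$ is any bounded sequence in $L^\infty(D)$, then $\chi\bar T(E_\tau g_\tau)$ and $\chi T(E_\tau g_\tau)$ are relatively compact in $L^4(D)$, so $S_{j,\tau}g_\tau\to0$ uniformly by \eqref{unif}. This means that $\norm{S_{j,\tau}}\to0$. For large $\tau$, a Neumann series therefore solves
\[
m_j=1+S_{j,\tau}(q_jm_j),
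\]
and $m_j\to1$ uniformly. Put $v_1=e^{i\tau\Phi}m_1$ and $v_2=e^{i\tau\bar\Phi}m_2$. Near $\Ob$ we have
\[
4\bar\p v_1=-e^{-i\tau\bar\Phi}\,\bar T(E_\tau q_1m_1),\qquad
4\p v_2=-e^{-i\tau\Phi}\,T(E_\tau q_2m_2).
\]
Applying $\p$ and $\bar\p$ respectively gives $\Delta v_j=-q_jv_j$ there.

\smallskip
\noindent\emph{Step 3. The remainder.}
Since $v_1v_2=E_\tau m_1m_2$, the hypothesis reads
\begin{equation}\label{expand}
0=\int E_\tau c\,dx+\int E_\tau\,cm_2\,S_{1,\tau}(q_1m_1)\,dx+\int E_\tau\,c\,S_{2,\tau}(q_2m_2)\,dx.
\end{equation}
The kernel of $T$ is antisymmetric, so the second integral equals
\[
\frac14\int E_{-\tau}\,\chi\;T(E_\tau cm_2)\;\bar T(E_\tau q_1m_1)\,dx.
\]
The two transforms here are bounded in $W^{1,4}(D)$. They tend to zero uniformly by \eqref{unif}, because $cm_2$ and $q_1m_1$ converge in $L^4(D)$. By the product rule, their product tends to zero in $W^{1,4}(D)$, so the integral is $o(1/\tau)$ by \eqref{osc}. The third integral in \eqref{expand} equals
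\[
\frac14\int E_{-\tau}\,\chi\;\bar T(E_\tau c)\;T(E_\tau q_2m_2)\,dx
\]
and is $o(1/\tau)$ for the same reason. Hence $K_\tau c(y)=\frac{2\tau}\pi\int E_\tau c\,dx\to0$, as required. \qed

\begin{thebibliography}{LLLS21}

\bibitem[BIY15]{BIY15}
E.~Bl{\aa}sten, O.~Yu. Imanuvilov and M.~Yamamoto.
Stability and uniqueness for a two-dimensional inverse boundary value problem for less regular potentials.
\emph{Inverse Probl. Imaging} 9 (2015), 709--723.

\bibitem[Buk08]{Buk08}
A.~L. Bukhgeim.
Recovering a potential from Cauchy data in the two-dimensional case.
\emph{J. Inverse Ill-Posed Probl.} 16 (2008), 19--33.

\bibitem[FO20]{FO20}
A.~Feizmohammadi and L.~Oksanen.
An inverse problem for a semi-linear elliptic equation in Riemannian geometries.
\emph{J. Differential Equations} 269 (2020), 4683--4719.

\bibitem[GT01]{GT01}
D.~Gilbarg and N.~S. Trudinger.
\emph{Elliptic Partial Differential Equations of Second Order}.
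Springer, 2001.

\bibitem[H\"ah96]{Hah96}
P.~H\"ahner.
A periodic Faddeev-type solution operator.
\emph{J. Differential Equations} 128 (1996), 300--308.

\bibitem[IY12]{IY12}
O.~Yu. Imanuvilov and M.~Yamamoto.
Inverse boundary value problem for Schr\"odinger equation in two dimensions.
arXiv:1208.3775, 2012.

\bibitem[Isa93]{Isa93}
V.~Isakov.
On uniqueness in inverse problems for semilinear parabolic equations.
\emph{Arch. Rational Mech. Anal.} 124 (1993), 1--12.

\bibitem[IS94]{IS94}
V.~Isakov and J.~Sylvester.
Global uniqueness for a semilinear elliptic inverse problem.
\emph{Comm. Pure Appl. Math.} 47 (1994), 1403--1410.

\bibitem[JNS23]{JNS23}
D.~Johansson, J.~Nurminen and M.~Salo.
Inverse problems for semilinear elliptic PDE with a general nonlinearity $a(x,u)$.
arXiv:2312.12196, 2023.

\bibitem[JNS26]{JNS26}
D.~Johansson, J.~Nurminen and M.~Salo.
Inverse problems for semilinear elliptic equations with low regularity.
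\emph{Math. Scand.} 132 (2026); arXiv:2505.05278.

\bibitem[KLL24]{KLL24}
Y.~Kian, T.~Liimatainen and Y.-H. Lin.
On determining and breaking the gauge class in inverse problems for reaction-diffusion equations.
\emph{Forum Math. Sigma} 12 (2024); arXiv:2303.16115.

\bibitem[LLLS21]{LLLS21}
M.~Lassas, T.~Liimatainen, Y.-H. Lin and M.~Salo.
Partial data inverse problems and simultaneous recovery of boundary and coefficients for semilinear elliptic equations.
\emph{Rev. Mat. Iberoam.} 37 (2021), 1553--1580.

\bibitem[LL22]{LL22}
T.~Liimatainen and Y.-H. Lin.
Uniqueness results and gauge breaking for inverse source problems of semilinear elliptic equations.
arXiv:2204.11774, 2022.

\bibitem[Sun10]{Sun10}
Z.~Sun.
An inverse boundary-value problem for semilinear elliptic equations.
\emph{Electron. J. Differential Equations} 2010, No.~37, 1--5.

\bibitem[SU87]{SU87}
J.~Sylvester and G.~Uhlmann.
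A global uniqueness theorem for an inverse boundary value problem.
\emph{Ann. of Math.} 125 (1987), 153--169.

\end{thebibliography}

\end{document}
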